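# Stabilizing an integral delay equation with one contour integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auriol proved that a spectrally controllable scalar integral delay equation is exponentially stabilized by a feedback whose two kernels are the unique solution of a system of Fredholm equations. We give a short proof that uses no operator theory. The kernels are obtained in closed form by taking one inverse Laplace transform and cutting it at $t=0$. Stability then follows from Cramer's rule. Auriol's second theorem, on purely distributed actuation, follows with one hypothesis fewer.

## 1. The theorem

Let $PC^m[0,\sigma]$ denote the piecewise $C^m$ functions on $[0,\sigma]$: there are finitely many pieces, each $C^m$ up to its endpoints. We extend these functions by zero to $\mathbb R$ and also regard them as densities of measures. For a compactly supported measure $\mu$, write
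$$\hat\mu(s)=\int e^{-s\nu}\,d\mu(\nu),\qquad (\mu*y)(t)=\int y(t-\nu)\,d\mu(\nu).$$

Fix $\tau_0,\tau_1>0$, $a\in(-1,1)$, $b\in\mathbb R$, and real functions $N\in PC^1[0,\tau_0]$ and $M\in PC^1[0,\tau_1]$. For $t\ge0$, the plant and the controller are
$$x(t)=a\,x(t-\tau_0)+(N*x)(t)+b\,U(t-\tau_1)+(M*U)(t),\tag{1}$$
$$U(t)=\int_0^{\tau_0}f(\nu)x(t-\nu)\,d\nu+\int_0^{\tau_1}g(\nu)U(t-\nu)\,d\nu.\tag{2}$$
The initial data are piecewise continuous histories of $x$ on $[-\tau_0,0)$ and of $U$ on $[-\tau_1,0)$. The size of the state is
$$\rho(t)=\sup_{[t-\tau_0,\,t]}|x|+\sup_{[t-\tau_1,\,t]}|U|.$$

Put
$$P=\delta_0-a\delta_{\tau_0}-N,\qquad Q=b\delta_{\tau_1}+M,\qquad F_0=\hat P,\qquad F_1=\hat Q,$$
so that (1) reads $P*x=Q*U$. *Spectral controllability* is the condition
$$F_0\text{ and }F_1\text{ have no common zero in }\mathbb C.\tag{SC}$$
The kernels are required to satisfy
$$P*g+Q*f=-N.\tag{3}$$

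**Theorem 1** (Auriol [1, Lemma 3 and Theorem 1]). *Assume $b\neq0$ and* (SC).

**(a)** *Equation* (3) *has exactly one solution $f\in PC^1[0,\tau_0]$, $g\in PC^1[0,\tau_1]$.*

**(b)** *With these kernels, the closed loop* (1)–(2) *is exponentially stable. More precisely, for every $\omega>0$ with $|a|\le e^{-\omega\tau_0}$, there is a constant $C$ such that every solution satisfies $\rho(t)\le Ce^{-\omega t}\rho(0)$ for $t\ge0$.*

To match the notation of [1], where $\tau_1\ge\tau_0$, put $v=M*f-N*g$. Then (3) is the system
$$\begin{aligned}
I_1&:=g+N+v=0&&\text{on }[0,\tau_0],\\
I_2&:=g-a\,g(\cdot-\tau_0)+v=0&&\text{on }(\tau_0,\tau_1],\\
I_3&:=b\,f(\cdot-\tau_1)-a\,g(\cdot-\tau_0)+v=0&&\text{on }[\tau_1,\tau_0+\tau_1].
\end{aligned}$$
We identify kernels that agree almost everywhere. Nothing is lost by this: $v$ is unaffected by null sets, and the three equations, read in order, then fix the values of $g$ and $f$ at their finitely many break points.

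## 2. Previous proofs and what is new

Redaud, Auriol and Niculescu [2] stabilized this class of equations by backstepping on a comparison PDE.

Auriol's proof of Theorem 1 cuts (3) into $\lceil\tau_1/\tau_0\rceil+1$ coupled Fredholm equations. It introduces an auxiliary differential operator and a boundary operator, and checks the four hypotheses of an invertibility lemma of Coron, Hu and Olive [3]. Stability is then deduced from the spectral theory of neutral equations [4, 5]. The same scheme is used in [6].

Braun, Auriol and Brivadis [7] recently proposed a simpler design, which covers vector states and many delays under a weaker stabilizability condition. It rests on Carleson's corona theorem and on a spectral stability criterion. Its kernels are $L^2$ functions on sufficiently long windows that solve (3) approximately. It therefore does not give the prescribed windows, the uniqueness or the regularity in Theorem 1.

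Two other results are related. For $a=0$, the left side of (3) is essentially the continuous analogue of Sylvester's resultant, whose null space Gohberg and Heinig [8] described in terms of common zeros. For finite sums of Dirac masses, Fueyo and Chitour [9] solved Bézout equations using Gelfand theory.

**What is new.**

1. The proof of Theorem 1 below uses only Fourier inversion in $L^2$, the residue theorem, and Picard iteration with Gronwall's inequality. It needs no auxiliary operators, Fredholm alternative, corona theorem or spectral stability criterion.
2. It gives the kernels by the explicit formulas (7)–(8), which to my knowledge are new for this problem.
3. It gives the exact closed-loop relations (10), and hence an explicit decay rate, with no ordering of the delays.
4. Auriol's theorem for $b=0$ becomes a corollary, and its hypothesis $F_0(0)\neq0$ is removed (Section 5).

The idea comes from the classical solution of a polynomial Bézout equation by partial fractions. Transforming (3) and dividing by $F_0F_1$ gives
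$$\frac{\hat f}{F_0}+\frac{\hat g}{F_1}=-\frac{\hat N}{F_0F_1}.$$
We invert the Laplace transform along a contour that separates the zeros of $F_0$ from those of $F_1$. The first fraction then lives on $t>0$ and the second on $t<0$, so both can be read off from their sum. This last step is the additive splitting of the Wiener–Hopf method.

## 3. The kernels: proof of Theorem 1(a)

In this section, identities between functions of $t$ hold almost everywhere.

### The contour

Let $\varphi\in PC^1[0,\sigma]$ and $c>0$. One integration by parts on each piece shows that, as $|s|\to\infty$,
$$\hat\varphi(s)=O(1/|s|)\ \text{ on }\operatorname{Re}s\ge c,\qquad e^{\sigma s}\hat\varphi(s)=O(1/|s|)\ \text{ on }\operatorname{Re}s\le c.\tag{4}$$
Taking $\varphi=M$ gives
$$e^{\tau_1s}F_1(s)=b+O(1/|s|)\quad\text{on }\operatorname{Re}s\le c.\tag{5}$$
Since $b\ne0$, the function $F_1$ has only finitely many zeros in each such half-plane. Also, $F_0(s)\to1$ as $\operatorname{Re}s\to+\infty$, uniformly in $\operatorname{Im}s$. So we can fix $c>0$ such that $|F_0|\ge\frac12$ on $\operatorname{Re}s\ge c$ and $F_1\ne0$ on $\operatorname{Re}s=c$.

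Around the zeros of $F_1$ in $\operatorname{Re}s<c$, take disjoint closed discs contained in that half-plane. By (SC), we can take them so small that they contain no zero of $F_0$. This is the only use of (SC).

Let $\Gamma$ consist of the line $\operatorname{Re}s=c$, oriented upward, and the boundaries of these discs, oriented clockwise. Both $1/F_0$ and $1/F_1$ are bounded on $\Gamma$.

For $\Psi$ continuous and $O(1/|s|)$ on $\Gamma$, define
$$[\Psi](t)=\lim_{R\to\infty}\frac1{2\pi i}\int_{\Gamma_R}e^{st}\Psi(s)\,ds,$$
where $\Gamma_R$ is $\Gamma$ with the line truncated to $|\operatorname{Im}s|\le R$. The limit exists in $L^2_{\rm loc}(\mathbb R)$ by Plancherel's theorem. Convolution with a compactly supported measure $\mu$ is continuous on $L^2_{\rm loc}$ and multiplies $e^{st}$ by $\hat\mu(s)$. Hence
$$\mu*[\Psi]=[\hat\mu\,\Psi].\tag{6}$$

**Lemma.** *If $\varphi\in PC^1[0,\sigma]$, then*

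- (i) $[\hat\varphi]=\varphi$;
- (ii) $[\hat\varphi/F_0]=0$ *on* $t<0$;
- (iii) $[\hat\varphi/F_1]=0$ *on* $t>\sigma-\tau_1$.

*Proof.* In (i) and (ii) the integrand is holomorphic on the discs, so the circles contribute nothing. Thus (i) is Fourier inversion for $e^{-ct}\varphi(t)$.

For (ii), close the truncated line by the right half of the circle $|s-c|=R$. No pole is enclosed. For (iii), close it by the left half. For large $R$, the enclosed residues are exactly cancelled by the clockwise circles. In both cases it remains to show that the integral over the half-circle tends to $0$.

By (4), (5) and the choice of $c$, the integrand there is $e^{\theta s}O(1/R)$, where $\theta=t<0$ in (ii) and $\theta=t-\sigma+\tau_1>0$ in (iii). Writing $s=c+Re^{i\alpha}$, we bound the integral by a constant times $\int_0^{2\pi} e^{-R|\theta\cos\alpha|}\,d\alpha$. This tends to $0$ by dominated convergence. ∎

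### Existence

Define
$$k=-\Big[\frac{\hat N}{F_0F_1}\Big].\tag{7}$$
By (6) and the Lemma with $\varphi=N$,
$$P*Q*k=-N,\qquad Q*k=0\ \text{ on }t<0,\qquad P*k=0\ \text{ on }t>\tau_0.$$
Now cut $k$ at the origin and set
$$\boxed{\,f=P*(k\,\mathbf 1_{t>0}),\qquad g=Q*(k\,\mathbf 1_{t<0}).\,}\tag{8}$$
Then $P*g+Q*f=P*Q*k=-N$, which is (3).

Since $P$ is supported in $[0,\tau_0]$, we have $f=0$ on $t<0$ and $f=P*k=0$ on $t>\tau_0$. Since $Q$ is supported in $[0,\tau_1]$, we have $g=0$ on $t>\tau_1$ and $g=Q*k=0$ on $t<0$. Thus $f\in L^2(0,\tau_0)$ and $g\in L^2(0,\tau_1)$.

### Regularity

With $w=N*g-M*f-N$, equation (3) says
$$g(t)=a\,g(t-\tau_0)+w(t)\quad(t<\tau_1),\qquad b\,f(t-\tau_1)=a\,g(t-\tau_0)+w(t)\quad(t>\tau_1).$$
Recall that $g=0$ on $t<0$. Iterating the first equation and inserting it in the second, we see that $g$ and $f$, on their intervals, are finite linear combinations of translates of $w$.

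A convolution of two $L^2$ functions is continuous. So $w$ is piecewise continuous, and hence so are $f$ and $g$.

Next, let $N'$ be the piecewise derivative of $N$, and let $J_i$ be the jumps of $N$ at its break points $t_i$, endpoints included. Then
$$(N*g)'=N'*g+\sum_iJ_i\,g(\cdot-t_i)$$
is piecewise continuous, and the same holds for $(M*f)'$. So $w$ is piecewise $C^1$, and hence so are $f$ and $g$.

### Uniqueness

Let $(f,g)$ be the difference of two piecewise $C^1$ solutions. Then $F_0\hat g+F_1\hat f=0$, so on $\Gamma$ we may put
$$H=\hat f/F_0=-\hat g/F_1.$$
The function $[H]$ vanishes on $t<0$ by (ii), and on $t>0$ by (iii) with $\sigma=\tau_1$. By (6) and (i), $f=P*[H]=0$ and $g=-Q*[H]=0$.

This argument also applies to complex-valued solutions. The complex conjugate of a solution is a solution, so the kernels (8) are real. ∎

## 4. Stability: proof of Theorem 1(b)

Extend the initial histories by zero to the left. Put $z=(x,U)^{\mathsf T}$ and $\tau=\max(\tau_0,\tau_1)$. The closed loop has the form
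$$z(t)=A_0z(t-\tau_0)+A_1z(t-\tau_1)+\int_0^\tau B(\nu)z(t-\nu)\,d\nu,\tag{9}$$
with constant matrices $A_0,A_1$ and a bounded kernel $B$. On successive intervals of length $\min(\tau_0,\tau_1)$, this is a linear Volterra equation whose piecewise continuous forcing is given by the past. Picard iteration gives a unique piecewise continuous solution. Gronwall's inequality, applied on finitely many of these intervals, gives
$$\sup_{t\le\tau}|z(t)|\le C_1\rho(0),$$
with $C_1$ independent of the initial data.

Let $G=\delta_0-g$. Equations (1) and (2) say that
$$r_1=P*x-Q*U\qquad\text{and}\qquad r_2=G*U-f*x$$
vanish for $t\ge0$. By (3), the determinant of this system is
$$\Delta=P*G-Q*f=P+N=\delta_0-a\delta_{\tau_0}.$$
Cramer's rule gives
$$\Delta*x=G*r_1+Q*r_2,\qquad \Delta*U=f*r_1+P*r_2.$$
These identities hold at every $t$, by Fubini's theorem. Since $G,Q$ are supported in $[0,\tau_1]$ and $f,P$ in $[0,\tau_0]$, we obtain
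$$x(t)=a\,x(t-\tau_0)\quad(t\ge\tau_1),\qquad U(t)=a\,U(t-\tau_0)\quad(t\ge\tau_0).\tag{10}$$

Suppose $|a|\le e^{-\omega\tau_0}$. By (10), the value of $e^{\omega t}|z(t)|$ at any $t\ge\tau$ is at most its value at $t-\tau_0$. Hence $e^{\omega t}|z(t)|\le C_1e^{\omega\tau}\rho(0)$ for all $t$, and
$$\rho(t)\le 2C_1e^{2\omega\tau}\,e^{-\omega t}\rho(0).$$
This completes the proof of Theorem 1. ∎

## 5. Purely distributed actuation

Fix a real $\lambda$ with $F_0(\lambda)\ne0$; any large $\lambda$ will do. Let $D=\frac d{dt}-\lambda$, acting on distributions. For $\varphi\in C^1[0,1]$, extended by zero,
$$D\varphi=\varphi(0)\delta_0-\varphi(1)\delta_1+\varphi'-\lambda\varphi.$$

**Theorem 2.** *Let $b=0$, $\tau_0=\tau_1=1$, $N\in C^1[0,1]$ and $M\in C^2[0,1]$. Assume* (SC) *and $aM(0)\ne M(1)$. Then exactly one pair $f,g\in C^1[0,1]$ satisfies*
$$P*g+(DM)*f=-N.\tag{11}$$
*With the controller $U=(Df)*x+g*U$, the closed loop satisfies the conclusion of Theorem* 1(b).

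When $F_0(0)\neq0$, the choice $\lambda=0$ gives Lemma 4 and Theorem 2 of [1].

*Proof.* Put
$$\tilde Q=DM-M(0)P=\big(aM(0)-M(1)\big)\delta_1+\big(M'-\lambda M+M(0)N\big).$$
This is a nonzero multiple of $\delta_1$ plus a function in $C^1[0,1]$. Its transform $(s-\lambda)F_1-M(0)F_0$ does not vanish at any zero of $F_0$.

With $\tilde g=g+M(0)f$, equation (11) becomes $P*\tilde g+\tilde Q*f=-N$. By Theorem 1(a), it has a unique piecewise $C^1$ solution. All break points in the regularity argument are now integers, so $f,g\in C^1[0,1]$.

In the controller, replace $x(t)$ in the term $f(0)x(t)$ by the right side of (1). This puts the closed loop in the form (9). The rest of Section 4 applies with $Q=M$ and with $Df$ in place of $f$, because $Df$ is a measure on $[0,1]$ and
$$P*G-M*Df=P-P*g-(DM)*f=\delta_0-a\delta_1.\qquad∎$$
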